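# Random environment on arbitrary coloured trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positive random labels are placed on the edges of a tree and multiplied along the paths from the root. For regular trees with finitely many colours, Menshikov, Petritis and Volkov studied, outside the critical case, when these products are summable and when only finitely many of them are large. We give necessary and sufficient conditions for both properties on every locally finite tree and for all label distributions, the critical case included. Under a second moment condition, we also find a deterministic formula for the logarithm of the sum over the $n$th generation, with an error of the optimal order $\sqrt n$. This gives an explicit test for summability, whose two bounds are sharp up to constants.

## 1. Introduction

A random walk in random environment on a tree is positive recurrent exactly when a certain sum of products of random variables converges. For identically distributed variables on a general tree, Lyons and Pemantle [7] gave a sufficient condition in terms of the growth rate of the tree. They also showed that it has no converse [7, Remark 1]. Menshikov, Petritis and Volkov [10] let the distributions depend on colours. For a regular, regularly coloured tree they located the transition by means of a Perron–Frobenius eigenvalue, leaving the critical case aside. Later results at criticality, such as [1, 4], concern models in which all vertices reproduce according to the same law. Here we assume no regularity of the tree or of the colouring.

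Let $T$ be an infinite, locally finite tree with root $o$ and vertex set $\mathbb V$. Leaves are allowed. Write $\mathbb V_n$ for the $n$th generation, $v^*$ for the parent of $v$, and $u<v$ if $u$ is a strict ancestor of $v$. The path to $v\in\mathbb V_n$ is $o=v_0,v_1,\dots,v_n=v$, and $|v|=n$.

The edge $(v^*,v)$ carries a random label $\xi_v\in(0,\infty)$. The vectors $\omega_u=(\xi_v)_{v^*=u}$, $u\in\mathbb V$, are independent, while sibling labels may be dependent. We allow any number of colours, so each $\omega_u$ may have its own law. Put $\xi[v]=\xi_{v_1}\cdots\xi_{v_n}$ and $\xi[o]=1$. We consider the two questions of [10].

**Question 1.** *Is $\mathsf Y=\sum_v\xi[v]$ finite?*

**Question 2.** *For $x>0$, is $\mathsf Z(x)=\operatorname{card}\{v:\xi[v]>x\}$ finite?*

Section 2 states the answers. Section 3 contains estimates for a single path, from which the theorems are derived in Section 4. Applications and examples showing sharpness are in Section 5.

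## 2. Main results

Let $\mathcal F_v=\sigma(\omega_u:u<v)$. A *tree martingale* is a family $h=(h_v)$ such that $h_o=1$ and
$$h_v=h_u+D_u\quad\text{for every child }v\text{ of }u,$$
where $D_u$ is a square integrable function of $(\omega_w)_{w\le u}$ with $\mathbb E(D_u\mid\mathcal F_u)=0$. For finite, nonnegative, $\mathcal F_v$-measurable variables $A_v$, define the energy
$$\mathcal E(A)=\inf_h\Big\{\sum_u\mathbb ED_u^2+\sum_v\mathbb E(A_vh_v^2)\Big\}.\tag{2.1}$$

**Theorem 1.** *For every tree, all label distributions and every such family $A$,*
$$e^{-2\mathcal E(A)}\le\mathbb E\exp\Big(-\sum_vA_v\Big)\le\frac1{1+\mathcal E(A)}.\tag{2.2}$$

(a) *$\mathsf Y<\infty$ a.s. if and only if some tree martingale satisfies*
$$\sum_u\mathbb ED_u^2<\infty\qquad\text{and}\qquad\sum_v\mathbb E(h_v^2\,\xi[v])<\infty.$$
*Otherwise, $\mathsf Y=\infty$ a.s.*

(b) *Let $\mathcal E_x$ be the infimum of $\sum_u\mathbb ED_u^2$ over the tree martingales with $\sum_v\mathbb E(h_v^2;\xi[v]>x)<\infty$, where $\inf\emptyset=\infty$. Then $\mathsf Z(x)<\infty$ a.s. if and only if $\mathcal E_x=0$, and $\mathsf Z(x)=\infty$ a.s. if and only if $\mathcal E_x=\infty$.*

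From this criterion we derive an explicit one. A *flow* is a function $\theta:\mathbb V\to(0,1]$ with $\theta(o)=1$ and $\sum_{v^*=u}\theta(v)\le\theta(u)$ for every $u$. For $\beta\in(0,\infty]$, let
$$\Gamma_n(\beta)=\inf_\theta\ \max_{v\in\mathbb V_n}\ \inf_{0<s_1\le\dots\le s_n\le\beta}\ \prod_{k=1}^n\Big(\frac{\theta(v_{k-1})}{\theta(v_k)}\,\mathbb E\xi_{v_k}^{s_k}\Big)^{1/s_k},\tag{2.3}$$
where the exponents are finite. Set
$$\Gamma_n=\Gamma_n(1),\quad\Gamma_n^*=\Gamma_n(\infty),\quad Y_n=\sum_{v\in\mathbb V_n}\xi[v],\quad Y_n^*=\max_{v\in\mathbb V_n}\xi[v].$$
We use the following condition, with a constant $K\ge1$.

**(H$_\beta$)** For all $v\neq o$ and all finite $s\in[0,\beta]$, we have $\mathbb E\xi_v^s<\infty$, and $\log\xi_v$ has variance at most $K^2$ under the probability measure $\xi_v^s\,d\mathbb P/\mathbb E\xi_v^s$.

Condition (H$_1$) holds whenever $\sup_v\mathbb E[(1+\xi_v)\log^2\xi_v]<\infty$. Condition (H$_\infty$) holds, for instance, if the $\log\xi_v$ are uniformly bounded, or Gaussian with bounded variances. Below, $C_0$ is an absolute constant.

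**Theorem 2.** *Assume* (H$_1$). *Then, on every tree,*
$$\mathbb E\,|\log Y_n-\log\Gamma_n|\le C_0K\sqrt n\qquad\text{for all }n\ge K^2.$$

(a) *If $\log\Gamma_n\le-C_0K\sqrt{n\log n}$ for all large $n$, then $\mathsf Y<\infty$ a.s.*

(b) *If $\log\Gamma_n\ge C_0K\sqrt n$ for infinitely many $n$, then $\mathsf Y=\infty$ a.s.*

**Theorem 3.** *Assume* (H$_\infty$), *and that $|\mathbb V_n|\le b^n$ for all $n$. Then*
$$\mathbb E\,|\log Y_n^*-\log\Gamma_n^*|\le(C_0+\log b)K\sqrt n\qquad\text{for all }n\ge K^2.$$

(a) *If $\log\Gamma_n^*\le-C_0K\sqrt{n\log n}$ for all large $n$, then a.s. $\mathsf Z(x)<\infty$ for all $x>0$.*

(b) *If $\log\Gamma_n^*\ge(C_0+\log b)K\sqrt n$ for infinitely many $n$, then a.s. $\mathsf Z(x)=\infty$ for all $x>0$.*

None of the orders $\sqrt n$ and $\sqrt{n\log n}$ in these two theorems can be reduced; see Proposition 1. On the exponential scale, we obtain Theorem 1 of [10] for all trees and all finite colourings, under moment conditions weaker than the regularity conditions of that paper.

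**Corollary 1.** *Suppose that the labels have finitely many different laws, each with $\mathbb E\xi<\infty$ and $\mathbb E\log^2\xi<\infty$. Let $\lambda=\limsup_n\Gamma_n^{1/n}$. Then $\mathsf Y<\infty$ a.s. if $\lambda<1$, and $\mathsf Y=\infty$ a.s. if $\lambda>1$.*

In the setting of [10], comparing the two results for the labels $\xi_v/z$, $z>0$, shows that $\lambda=\min_{0<s\le1}\rho(s)^{1/s}$, where $\rho(s)$ is the eigenvalue used there. Condition (H$_\infty$), on the other hand, is more restrictive than the assumptions of [10].

Between cases (a) and (b) of Theorems 2 and 3, our answer is the variational one of Theorem 1. In that range the marginal laws need not determine the outcome. For example, take a binary tree with labels uniform on $\{1/2,1\}$. If siblings are independent, the clusters of edges labelled $1$ are critical Galton–Watson trees, so every $\mathsf Z(x)$ is finite. If siblings always differ, then $\mathsf Z(x)=\infty$ for $x<1$.

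Several ideas are borrowed. Inequality (2.2) extends Lyons' capacity estimate for percolation [6] to additive functionals, and its constants and inductive comparison follow Marchal [9]. Capacity criteria for tree-indexed walks appear in [11, 12]. Monotone exponents are familiar from the generalized random energy model [5], and from reducible and time-inhomogeneous branching random walks [3, 8]. The infimum over flows is in the spirit of majorizing measures [13]. Confining a path to a tube whose width is the cube root of its variance is also a known device; see [8, 11].

## 3. Deviation estimates along a path

Throughout, $C$ denotes absolute constants which may change from line to line. In this section we fix a flow $\theta$ and a vertex $v\in\mathbb V_n$, and write
$$X_k=\log\xi_{v_k},\qquad\Lambda_k(s)=\log\mathbb Ee^{sX_k},\qquad I_k(s)=s\Lambda_k'(s)-\Lambda_k(s),$$
$$L_k=-\log\theta(v_k),\qquad\ell_k=L_k-L_{k-1}\ge0,\qquad\mathcal F_k=\mathcal F_{v_k}.$$
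A sequence $s$ as in (2.3) is called *admissible*. With $t_k=1/s_k$, the logarithm of the product in (2.3) is
$$\Phi(s)=\sum_{k=1}^nf_k(t_k),\qquad f_k(t)=t\Lambda_k(1/t)+t\ell_k.$$
Under (H$_\beta$) we have $0\le\Lambda_k''\le K^2$ and $I_k'(s)=s\Lambda_k''(s)$. Hence
$$0\le\Big(\frac{\Lambda_k(s)}s\Big)'=\frac{I_k(s)}{s^2}\le\frac{K^2}2,\qquad f_k'(t)=\ell_k-I_k(1/t),\qquad0\le f_k''(t)\le\frac{K^2}{t^3}.\tag{3.1}$$
In particular, increasing one exponent by $d$ increases $\Phi$ by at most $K^2d/2$.

The first lemma shows that few sequences of exponents are needed.

**Lemma 1.** *Let $\beta\in\{1,\infty\}$, assume* (H$_\beta$), *and let $\eta\in(0,1]$. Put $\sigma_j=\min(\eta j^2,\beta)$ for $j\ge1$. There are sets $\mathcal S_j$ of admissible sequences, depending only on $n,\eta,\beta$, with $|\mathcal S_j|\le\prod_{i<j}(i^3+1)$ and the following property.*

*For every admissible $s$ there are integers $1\le j_1\le\dots\le j_n$, with $\eta j_n^2\le4\beta$, such that $\hat s=(\sigma_{j_k})_{k\le n}$ satisfies*
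$$\Phi(\hat s)\le\Phi(s)+CnK^2\eta,$$
*and, for each $k$, the first $k$ terms of $\hat s$ are those of a member of $\mathcal S_{j_k}$.*

**Proof.** First replace $s_k$ by $\max(s_k,\eta)$, at a cost of at most $nK^2\eta/2$.

Next we round the values, using a single uniform variable $U$ on $[0,1]$. If $\sigma_j<s_k<\sigma_{j+1}$, write $t_k=\alpha/\sigma_{j+1}+(1-\alpha)/\sigma_j$. Replace $s_k$ by $\sigma_{j+1}$ if $U<\alpha$, and by $\sigma_j$ otherwise. This preserves monotonicity and the mean of $t_k$. By (3.1), the expected increase of $f_k$ is at most
$$\tfrac12K^2\sigma_{j+1}^3(\sigma_j^{-1}-\sigma_{j+1}^{-1})^2\le18K^2\eta.$$
Fix $U$ so that the total increase is at most $18nK^2\eta$. Now $s_k=\sigma_{i_k}$, where we take the least possible index $i_k$. Then $\eta i_n^2\le4\beta$.

Finally we round the times of increase. Let $\tau_i=\operatorname{card}\{k:i_k\le i\}$, so that $i_k=\min\{i:\tau_i\ge k\}$. Let $\tau_i'$ be the largest number not exceeding $\tau_i$ among
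$$n-l\lceil n/i^3\rceil,\qquad l=0,1,\dots,i^3.$$
Then $\tau_i-\tau_i'\le n/i^3$. Put $j_k=\min\{i:\tau_i'\ge k\}$. This sequence is nondecreasing, $j_k\ge i_k$, and $j_n=i_n$. If $i_k\le i<j_k$, then $\tau_i'<k\le\tau_i$. Therefore
$$\sum_k(\sigma_{j_k}-\sigma_{i_k})\le\sum_i\frac n{i^3}\,\eta(2i+1)\le Cn\eta,$$
and this step costs at most $CnK^2\eta$.

The sequence $(\sigma_{\min(j_k,j)})_{k\le n}$ is determined by $\tau_1',\dots,\tau_{j-1}'$. Let $\mathcal S_j$ be the set of all sequences obtained in this way. $\square$

**Lemma 2.** *Let $\zeta_1,\dots,\zeta_N$ be independent and centred, and let $W>0$ satisfy $\sum_k\mathbb E|\zeta_k|^3\le W^3/100$. Then*
$$\mathbb P\Big(\max_k|\zeta_1+\dots+\zeta_k|\le2W\Big)\ge\exp\Big(-1-W^{-2}\sum_k\mathbb E\zeta_k^2\Big).$$

**Proof.** We use the classical cosine martingale. Let $\nu_k=\mathbb E\zeta_k^2/W^2$ and $\mu_k=\mathbb E|\zeta_k|^3/W^3$, and write
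$$\mathbb E(e^{\mathrm i\zeta_k/W};|\zeta_k|\le W)=r_ke^{\mathrm i\phi_k}.$$
This number is within $2\mu_k$ of $1-\nu_k/2$, and $\nu_k\le\mu_k^{2/3}<1/20$. So $r_k\ge e^{-\nu_k-4\mu_k}$, and we may take $|\phi_k|\le3\mu_k$.

With $\alpha_k=\sum_{i\le k}(\zeta_i/W-\phi_i)$, the process
$$\cos(\alpha_k)\prod_{i\le k}r_i^{-1}\mathbf 1\{|\zeta_i|\le W\}$$
is a martingale started at $1$. Stopping it when it first becomes nonpositive, we see that it stays positive with probability at least $\prod_kr_k$. On that event $\alpha_k$ moves by steps smaller than $\pi$, so it never leaves $(-\pi/2,\pi/2)$. Since $\sum_k|\phi_k|\le3/100$, the claim follows. $\square$

The next lemma is the main estimate.

**Lemma 3.** *Assume* (H$_1$), *$K\le\sqrt n$ and $\ell_1>0$. Let $y\ge1$ and $z>0$. Suppose that an $(\mathcal F_k)$-martingale with $h_0=1$ satisfies, for $0\le k\le n$,*
$$\mathbb Eh_n^2\le3y^2,\qquad\mathbb E(h_n-h_k)^2\le3y^2e^{-L_k},\qquad\mathbb E(h_n^2\xi[v])\le3y^2ze^{-L_n}.\tag{3.2}$$
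*Then $\Phi(s)\le\log z+CyK\sqrt n$ for some $0<s_1\le\dots\le s_n\le1$.*

**Proof.** We construct a measure under which $\xi[v]$ is large, while $h_n$ stays away from zero with fair probability. Put $a=K\sqrt n$, so that $K^2\le a\le n$.

*Step 1: the optimal exponents.* Since $\ell_1>0$ and $\Lambda_k(s)/s\ge\mathbb EX_k$, the function $\Phi$ has an admissible minimizer $s$. Admissibility is preserved if we add the same positive number to $t_1,\dots,t_k$, or if we move $t$ towards $(1,\dots,1)$. By (3.1), these variations give
$$\sum_{i\le k}I_i(s_i)\le L_k\quad(k\le n),\qquad\sum_k(t_k-1)(\ell_k-I_k(s_k))\le0.\tag{3.3}$$
As $f_k(t_k)=\Lambda_k'(s_k)+t_k(\ell_k-I_k(s_k))$, it follows that
$$\Phi(s)\le\sum_k\Lambda_k'(s_k)+L_n-\sum_kI_k(s_k).\tag{3.4}$$

*Step 2: lowering the exponents.* For $0\le m\le m_*:=\lfloor\log_2a\rfloor$, let $x_m=a2^{-m}\in[1,n]$. Define
$$w_0=3a,\qquad w_m=x_m^{2/3}+x_mn^{-1/6}+x_m^2/n\quad(m\ge1).$$
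Then
$$w_m\ge1,\qquad w_{m+1}\le2^{-2/3}w_m,\qquad\sum_m2^mw_m=a\sum_m\frac{w_m}{x_m}\le Ca.\tag{3.5}$$

Let $B\ge1$ be an absolute constant, to be fixed in Step 4. Until then, the constants $C$ do not depend on $B$. Take a continuous nondecreasing function $\chi$ equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,\infty)$, and put
$$\psi(r)=By\sum_mw_m\chi(2^mr).$$
By (3.5), $\int_0^1r^{-1}d\psi(r)\le CBya$.

Starting from $s_0'=0$, let $s_k'$ be the largest solution in $[s_{k-1}',s_k]$ of
$$I_k(s_k)-I_k(s_k')=\psi(s_k')-\psi(s_{k-1}').$$
It exists by the intermediate value theorem, and it is positive because $\psi$ vanishes near $0$. By (3.3),
$$\sum_{i\le k}I_i(s_i')\le L_k-\psi(s_k').\tag{3.6}$$
Also, since $I_k'(r)=r\Lambda_k''(r)$,
$$\sum_k\big(\Lambda_k'(s_k)-\Lambda_k'(s_k')\big)\le\sum_k\frac{\psi(s_k')-\psi(s_{k-1}')}{s_k'}\le CBya.$$

Let $q_k=s_{k-1}'$ if $s_{k-1}'>2^{-m_*-1}$, and $q_k=0$ otherwise. The delay by one step accommodates dependence between siblings. Passing from $s'$ to $q$ lowers $\sum_k\Lambda_k'$ by at most $K^2+nK^2/a\le2a$. With $H_k=\sum_{i\le k}I_i(q_i)$, inequality (3.4) therefore yields
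$$\Phi(s)\le\sum_k\Lambda_k'(q_k)+L_n-H_n+CBya.\tag{3.7}$$

The set $\{1,\dots,n\}$ splits into an initial interval $\{1,\dots,\tau\}$ where $q_k=0$, followed by the possibly empty intervals
$$J_m=\{k:2^{-m-1}<q_k\le2^{-m}\},\qquad m=m_*,\dots,0.$$
For $k\in J_m$ we have $\psi(q_k)\ge Byw_m$ and $I_k(q_k)\le x_m^2/n\le w_m$. Using (3.6) at time $k-1$, and (3.1), we obtain
$$H_k\le L_{k-1}-(By-1)w_m,\qquad H_k\le x_m^2\le w_m^3\qquad(k\in J_m).\tag{3.8}$$

*Step 3: change of measure.* Put $\zeta_k=q_k(X_k-\Lambda_k'(q_k))$. Let $\mathbb Q$ have density
$$\prod_{i\le k}e^{q_iX_i-\Lambda_i(q_i)}=\exp(H_k+\zeta_1+\dots+\zeta_k)\tag{3.9}$$
on $\mathcal F_k$, $k\le n$. Under $\mathbb Q$, the vectors $\omega_{v_0},\dots,\omega_{v_{n-1}}$ remain independent and the $\zeta_k$ are centred.

For $k\in J_m$, the variance of $\zeta_k$ is at most $\delta^2:=x_m^2/n$. If $m\ge1$, then $q_k\le1/2$, so (H$_1$) also gives
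$$\mathbb E_{\mathbb Q}e^{u\zeta_k}\le e^{u^2\delta^2/2}\qquad(|u|\le1).$$
Taking $|u|=\min(1,1/\delta)$ and using $|x|^3\le C(\cosh x-1)$, we get $\mathbb E_{\mathbb Q}|\zeta_k|^3\le C(\delta^2+\delta^3)$. These third moments sum over $J_m$ to at most
$$C(x_m^2+x_m^3n^{-1/2})\le Cw_m^3.$$

Let $G_m$ be the event that all initial partial sums of $(\zeta_k)_{k\in J_m}$ have modulus at most $Cw_m$. For a suitable $C$ we have $\mathbb Q(G_m)\ge e^{-2w_m}$. This follows from Lemma 2 if $m\ge1$, and from Kolmogorov's inequality if $m=0$.

Put $\mathbb Q'=\mathbb Q(\,\cdot\mid\bigcap_mG_m)$. By independence, $\mathbb Q'=\mathbb P$ on $\mathcal F_\tau$. For $k\in J_m$, only the events $G_{m'}$ with $m'\ge m$ affect $\mathbb Q'$ on $\mathcal F_k$. By (3.5), their intersection has $\mathbb Q$-probability at least $e^{-Cw_m}$, and on it the density (3.9) is at most $e^{H_k+Cw_m}$. Hence
$$\mathbb Q'\le e^{H_k+Cw_m}\,\mathbb P\ \text{ on }\mathcal F_k\quad(k\in J_m),\qquad\mathbb Q'\le e^{H_n+Ca}\,\mathbb P\ \text{ on }\mathcal F_n.\tag{3.10}$$
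Since $1/q_k$ is nonincreasing on each $J_m$, summation by parts gives, $\mathbb Q'$-a.s.,
$$\Big|\sum_{k>\tau}(X_k-\Lambda_k'(q_k))\Big|\le C\sum_m2^mw_m\le Ca.\tag{3.11}$$

*Step 4: the martingale under $\mathbb Q'$.* Divide $J_m$ into the intervals on which $\lfloor H_k\rfloor$ is constant. By (3.8), there are at most $2w_m^3$ of them. For such an interval $\{k,\dots,l\}$, the bounds (3.2), (3.8) and (3.10) give
$$\mathbb E_{\mathbb Q'}(h_l-h_{k-1})^2\le3y^2e^{H_l+Cw_m-L_{k-1}}\le3y^2e^{-(By-C)w_m}.$$
By (3.5), we can now fix $B$ so large that, for all $y\ge1$,
$$\mathbb E_{\mathbb Q'}|h_n-h_\tau|\le\sum_m4yw_m^3e^{-(By-C)w_m/2}\le\frac1{200y^2}.$$

Since $\mathbb Eh_\tau=1$ and $\mathbb Eh_\tau^2\le3y^2$, the Cauchy–Schwarz inequality gives $\mathbb P(h_\tau\ge1/2)\ge1/(12y^2)$. By Chebyshev's inequality,
$$\mathbb P\Big(\sum_{k\le\tau}(X_k-\mathbb EX_k)<-7ya\Big)\le\frac1{49y^2}.$$
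Both events belong to $\mathcal F_\tau$. Combining these three estimates with (3.11), we find that, with $\mathbb Q'$-probability at least $1/(24y^2)$,
$$h_n\ge\tfrac14\qquad\text{and}\qquad\log\xi[v]\ge\sum_k\Lambda_k'(q_k)-Cya.$$
The last inequalities of (3.2) and (3.10) now yield
$$3y^2ze^{-L_n}\ge\frac1{384y^2}\exp\Big(\sum_k\Lambda_k'(q_k)-H_n-Cya\Big).$$
Together with (3.7), this proves the lemma. $\square$

## 4. Proofs of the main theorems

The labels are positive and the generations are finite. Hence $\{\mathsf Y=\infty\}$ and $\{\sup_v\xi[v]=\infty\}$ are tail events, and each has probability $0$ or $1$.

**Proof of Theorem 1.** Suppose first that the $A_v$ are bounded and vanish for $|v|>n$. Put $\kappa_v=g_v=0$ for $|v|>n$, and define recursively
$$B_u=\sum_{v^*=u}\kappa_v,\qquad\frac1{1+\bar B_u}=\mathbb E\Big(\frac1{1+B_u}\Bigm|\mathcal F_u\Big),\qquad\kappa_u=A_u+\bar B_u,$$
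$$G_u=\sum_{v^*=u}g_v,\qquad e^{-\bar G_u}=\mathbb E(e^{-G_u}\mid\mathcal F_u),\qquad g_u=A_u+\bar G_u.$$
Conditional independence of the subtrees gives $e^{-g_o}=\mathbb E\exp(-\sum_vA_v)$.

For any tree martingale, the Cauchy–Schwarz inequality gives
$$(1+\bar B_u)h_u^2\le\mathbb E\big((1+B_u)(h_u+D_u)^2\mid\mathcal F_u\big),$$
and therefore
$$\mathbb E(\kappa_uh_u^2)\le\mathbb ED_u^2+\mathbb E(A_uh_u^2)+\sum_{v^*=u}\mathbb E(\kappa_vh_v^2).$$
Equality holds for the tree martingale defined by $h_u+D_u=h_u(1+\bar B_u)/(1+B_u)$. Summing over $u$ shows that $\mathcal E(A)=\kappa_o$, and that the infimum is attained.

We claim that $g_u/2\le\kappa_u\le e^{g_u}-1$. If this holds for the children of $u$, then $G_u/2\le B_u\le e^{G_u}-1$. Equivalently,
$$e^{-G_u}\le\frac1{1+B_u}\le F(e^{-G_u}),\qquad F(r)=\frac2{2-\log r}.$$
The function $F$ is concave on $(0,1]$, because $F'(r)=2/(r(2-\log r)^2)$ decreases there. Taking conditional expectations and using Jensen's inequality, we get $\bar G_u/2\le\bar B_u\le e^{\bar G_u}-1$. Adding $A_u$ proves the claim by induction. At the root, the claim is (2.2).

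For general $A$, put $A_v^n=\min(A_v,n)\mathbf 1\{|v|\le n\}$. It suffices to show that the increasing limit $\mathcal E_\infty=\lim_n\mathcal E(A^n)$ equals $\mathcal E(A)$. Clearly $\mathcal E_\infty\le\mathcal E(A)$, so suppose that $\mathcal E_\infty<\infty$.

The increments $(D_u^n)_u$ of the minimizers are bounded in $\bigoplus_uL^2$. A subsequence converges weakly to the increments of a tree martingale $h$. For fixed $m$, the functional in (2.1) with weights $A^m$ is convex and continuous, hence weakly lower semicontinuous. Its value at $h$ is therefore at most $\mathcal E_\infty$. Letting $m\to\infty$ gives $\mathcal E(A)\le\mathcal E_\infty$, and (2.2) follows.

(a) Take $A_v=\xi[v]$. By (2.2), $\mathbb P(\mathsf Y<\infty)>0$ if and only if $\mathcal E(A)<\infty$. Now apply the zero–one law.

(b) Take $A_v=t\mathbf 1\{\xi[v]>x\}$ and let $t\downarrow0$. Then $\mathcal E(A)\downarrow\mathcal E_x$, so
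$$e^{-2\mathcal E_x}\le\mathbb P(\mathsf Z(x)<\infty)\le(1+\mathcal E_x)^{-1}.\qquad\square$$

**Proof of Theorem 2.** *Upper bound.* We show that, for $\eta\in(0,1]$ and $r\ge0$,
$$\mathbb P\Big(\log Y_n>\log\Gamma_n+CnK^2\eta+\frac{C+r}\eta\Big)\le e^{-r}.\tag{4.1}$$
By Lemma 1, we can choose a flow $\theta$ and, for each $v\in\mathbb V_n$, a rounded sequence $s=(\sigma_{j_k})_k$ with
$$\Phi(s)\le\log\Gamma_n+1+CnK^2\eta.$$
Let $\gamma_j=\sum_{i=1}^j\log(2i^3+2)$, so that $\sum_j|\mathcal S_j|e^{-\gamma_j}\le1$. Put
$$M_u^s=\prod_{i\le|u|}\frac{\xi_{u_i}^{s_i}}{\mathbb E\xi_{u_i}^{s_i}},\qquad N_k=\sum_{j\ge1}e^{-\gamma_j}\sum_{s\in\mathcal S_j}\sum_{u\in\mathbb V_k}\theta(u)M_u^s.$$
Then $(N_k)_{k\le n}$ is a nonnegative supermartingale with $N_0\le1$. So $\max_kN_k\le e^r$ with probability at least $1-e^{-r}$, and we work on this event.

For $v\in\mathbb V_n$, with its chosen sequence, put
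$$W_0=e^{-r},\qquad W_k=W_k(v)=\theta(v_k)M^s_{v_k}e^{-r-\gamma_{j_k}}.$$
By Lemma 1, $e^rW_k$ is one of the terms of $N_k$. Hence $W_k\le1$ and $\sum_{v\in\mathbb V_n}W_n(v)\le1$.

Multiply $\log(W_k/W_{k-1})$ by $t_k$ and sum over $k$. With $\gamma_{j_0}=0$, the result is
$$\log\xi[v]-\Phi(s)=rt_1+\sum_kt_k(\gamma_{j_k}-\gamma_{j_{k-1}})+\sum_{k<n}(t_k-t_{k+1})\log W_k+t_n\log W_n.$$
The second sum is nonpositive. Since $\sigma_i\ge\eta i^2/4$ for $i\le j_n$, the first sum is at most
$$\sum_i\frac{4\log(2i^3+2)}{\eta i^2}\le\frac C\eta.$$
Thus
$$\log\xi[v]\le\Phi(s)+\frac{C+r}\eta+t_n\log W_n(v).\tag{4.2}$$
As $t_n\ge1$, exponentiating and summing over $v$ proves (4.1).

*Lower bound.* We show that, for $n\ge K^2$ and $y\ge1$,
$$\mathbb P\big(\log Y_n\le\log\Gamma_n-CyK\sqrt n\big)\le y^{-2}.\tag{4.3}$$
Suppose that $\mathbb P(Y_n\le z)\ge y^{-2}$. Let $A_v=\xi[v]/z$ on $\mathbb V_n$, and $A_v=0$ elsewhere. By (2.2), $1+\mathcal E(A)\le ey^2$. So there is a tree martingale for which the quantities
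$$\pi(u)=\sum_{w\ge u}\big(\mathbb ED_w^2+\mathbb E(A_wh_w^2)\big)$$
satisfy $\pi(o)<3y^2-1$.

The distribution of this energy over the tree supplies the flow we need. Take any flow $\theta_0$, and put $\theta(o)=1$ and
$$\theta(u)=\frac{\pi(u)+\theta_0(u)}{3y^2}\qquad(u\ne o).$$
This is a flow with $\theta<1$ on $\mathbb V_1$. For every $v\in\mathbb V_n$, the martingale $h_k=h_{v_k}$ satisfies (3.2), because
$$\mathbb E(h_n-h_k)^2=\sum_{i=k}^{n-1}\mathbb ED_{v_i}^2\le\pi(v_k),\qquad\mathbb E(h_n^2\xi[v])\le z\pi(v).$$
Lemma 3, applied to each $v$, gives $\log\Gamma_n\le\log z+CyK\sqrt n$. After enlarging $C$, this proves (4.3).

The bound on the expectation follows by integrating (4.3), and (4.1) with $\eta=1/(K\sqrt n)$.

(a) Take $r=2\log n$ and $\eta=\sqrt{\log n}/(K\sqrt n)$ in (4.1). By the Borel–Cantelli lemma, a.s.
$$\log Y_n\le\log\Gamma_n+CK\sqrt{n\log n}\quad\text{for all large }n.\tag{4.4}$$
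If $C_0>C$, then $\sum_nY_n$ converges.

(b) If $C_0$ is large, (4.3) with $y=2$ gives $\mathbb P(Y_n>e^{\sqrt n})\ge3/4$ for infinitely many $n$. Thus $\mathbb P(\mathsf Y=\infty)\ge3/4$, and the zero–one law applies. $\square$

**Proof of Theorem 3.** The derivation of (4.2) is valid for $\beta=\infty$. Dropping its last term, which is nonpositive, gives (4.1) and (4.4) for $Y_n^*$ and $\Gamma_n^*$. In case (a), it follows that $Y_n^*\to0$ a.s., as required.

For $n\ge K^2$, put $\beta=\sqrt n/K$. The labels $\xi_v^\beta$ satisfy (H$_1$) with constant $\beta K=\sqrt n$. For these labels, $\Gamma_n$ becomes $\Gamma_n(\beta)^\beta\ge(\Gamma_n^*)^\beta$, and the sum over $\mathbb V_n$ is at most $b^n(Y_n^*)^\beta$. Hence (4.3) gives
$$\mathbb P\big(\log Y_n^*\le\log\Gamma_n^*-(Cy+\log b)K\sqrt n\big)\le y^{-2}.$$
The bound on the expectation follows as before. In case (b) we get $\sup_nY_n^*=\infty$ with probability at least $3/4$, and so a.s. $\square$

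**Proof of Corollary 1.** Suppose that $\lambda<1$. For some $\varepsilon>0$ and all large $n$, there are a flow and exponents with $\Phi(s)\le-\varepsilon n$ for every $v\in\mathbb V_n$. Since $\Lambda_k(s)/s\ge\mathbb EX_k$, we have $\sum_k\ell_k/s_k\le cn$, where $c$ depends only on the laws.

Replacing $s$ by $\beta s$, with $\beta<1$, therefore increases $\Phi$ by at most $(1/\beta-1)cn$. So $\Gamma_n(\beta)$ decays exponentially when $\beta$ is close to $1$. The labels $\xi_v^\beta$ satisfy (H$_1$), and Theorem 2(a) gives $\sum_v\xi[v]^\beta<\infty$. Thus $\mathsf Y<\infty$ a.s.

Suppose that $\lambda>1$. The truncated labels $\xi_v\wedge R$ satisfy (H$_1$). The functions $s^{-1}\log\mathbb E(\xi\wedge R)^s$ and $s^{-1}\log\mathbb E\xi^s$ extend continuously to $[0,1]$. By Dini's theorem, the former increase uniformly to the latter as $R\to\infty$. For large $R$ the truncated labels thus still have $\lambda>1$, and Theorem 2(b) applies to them. $\square$

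## 5. Applications and examples

### 5.1. Random walk in random environment

Consider a nearest-neighbour walk on $T$ whose vectors of positive transition probabilities $(p_{uv})_v$ are independent for different $u$. For a child $v$ of $u\ne o$, let $\xi_v=p_{uv}/p_{uu^*}$, and let $\xi_v=p_{ov}$ on $\mathbb V_1$. The walk is reversible, with conductance $\xi[v]$ on $(v^*,v)$, so it is positive recurrent if and only if $\mathsf Y<\infty$.

Theorem 1(a) therefore characterizes positive recurrence on every tree. Corollary 1 identifies the threshold, which [7] bounded from one side only.

*Example.* In [7, Remark 1], leaves are attached to a ray so that $|\mathbb V_n|=2^n$. Let the labels have a common law as in Corollary 1. Every flow has $\theta(v)\le2^{-n}$ for some $v\in\mathbb V_n$, which gives $\lambda\ge2e^{\mathbb E\log\xi}$.

Conversely, send almost all the flow along the ray to generation $n-1$, and split it equally there. Take $s_n=1$ and the other exponents small. This gives $\lambda=2e^{\mathbb E\log\xi}$, in agreement with [7].

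### 5.2. First-passage percolation and branching random walks

Given real passage times or displacements $\tau_v$, put $\xi_v=e^{-\tau_v}$. Under the assumptions of Theorem 3, the passage time to generation $n$ is $-\log\Gamma_n^*$, up to an error of order $\sqrt n$ in $L^1$. Combining this with (4.4) for $Y_n^*$, we see that the cloud speed of Benjamini and Peres [2] is
$$\limsup_n\frac1n\log Y_n^*=\limsup_n\frac1n\log\Gamma_n^*\qquad\text{a.s.}$$

Suppose that every vertex of generation $k-1$ has $d_k$ children, with labels distributed as $\bar\xi_k$. Any flow has a path on which $\theta(v_{k-1})/\theta(v_k)\ge d_k$ for all $k$. The uniform flow is therefore optimal, and
$$\Gamma_n(\beta)=\inf_{0<s_1\le\dots\le s_n\le\beta}\prod_{k=1}^n\big(d_k\,\mathbb E\bar\xi_k^{s_k}\big)^{1/s_k}.$$
This is a formula of the type found in [5, 8], here with no regularity in $k$.

### 5.3. Sharpness of the bounds

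On a single ray with standard normal $\log\xi_v$, we have $\Gamma_n=\Gamma_n^*=1$, while $\log Y_n=\log Y_n^*$ has law $N(0,n)$. So the order $\sqrt n$ of the expected error is optimal. The same is true of the orders in parts (a) and (b) of Theorems 2 and 3.

**Proposition 1.** *Each of the following occurs for some tree with $\log|\mathbb V_n|=O(n)$ and independent labels satisfying* (H$_\infty$) *with $K=1$.*

(a) *$\log\Gamma_n^*\le\log\Gamma_n\le-\frac12\sqrt{n\log n}$ for all large $n$, but $\mathsf Y=\mathsf Z(1)=\infty$ a.s.*

(b) *For a prescribed sequence $\varepsilon_n\downarrow0$, we have $\log\Gamma_n\ge\log\Gamma_n^*\ge\varepsilon_n\sqrt n$ for infinitely many $n$, but $\mathsf Y$ and all $\mathsf Z(x)$ are finite a.s.*

**Proof.** Start from a ray with labels $e^{-1}$, and attach to it finite paths, which we call arms. An $(m,c)$-arm consists of a deterministic edge, then $m$ edges with standard normal $\log\xi$, then another deterministic edge.

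Choose the first labels so small that the interior vertices of the arms satisfy $\mathbb E\xi[v]\le e^{-|v|}$ and have finite total expected weight. Choose the last label of an $(m,c)$-arm so that $\log\xi[v]$ has law $N(-c,m)$ at its tip.

(a) For each $n\ge4$, attach one arm with its tip in $\mathbb V_n$, taking $m=\lfloor n/2\rfloor$ and $c=\sqrt{m\log n}$. Then $|\mathbb V_n|=O(n)$. The events that the tips have $\xi[v]>1$ are independent, with probabilities at least $1/n$ for large $n$. Hence $\mathsf Z(1)=\infty$ a.s.

For given $n$, take a flow which is at least $1/3$ at the tip in $\mathbb V_n$, and at least $1/(3|\mathbb V_n|)$ on all of $\mathbb V_n$. At the tip, the constant exponent $m^{-1/2}$ gives $\Phi\le-c+2\sqrt m$. At the other vertices, the exponent $1$ gives $\Phi\le-n+O(\log n)$. This proves (a).

(b) Let $M_j=\lceil e^{j^4}\rceil$ and $r_j=\sqrt{2\log M_j}$. At the ray vertex of generation $M_j$, attach $M_j$ arms with parameters $m_j$ and
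$$c_j=\sqrt{m_j}\,(r_j-1/r_j)+\log(2^jM_j).$$
Then $|\mathbb V_n|=O(n)$. By the Gaussian tail bound, the probability that one of these tips has $\xi[v]>2^{-j}/M_j$ is at most $C/r_j$. This is summable in $j$, so $\mathsf Y<\infty$ a.s.

Any flow is at most $1/M_j$ at the first vertex of one of these arms. Let $s$ be the exponent on the first edge of that arm. Monotonicity of the exponents gives, at its tip,
$$\Phi\ge-c_j+\frac{\log M_j}s+\frac{m_js}2\ge\frac{\sqrt{m_j}}{r_j}-\log(2^jM_j).$$
The tip lies in generation $n_j=M_j+m_j+2$. If $m_j$ is chosen large enough, the last expression exceeds $\varepsilon_{n_j}\sqrt{n_j}$. $\square$
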